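\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\rep}{rep}

\begin{document}

\title[A short proof of the sharp bound for repetitions in Sturmian words]
{A short proof of the sharp bound for repetitions in Sturmian words,
and irrationality exponents of Sturmian numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud and Kim proved that the exponent of repetition of a Sturmian word is
at most $\sqrt{10}-\frac32$, that this value is attained, and that it is attained
only for slopes whose partial quotients eventually have period $2,1,1$.
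We give a short proof of this theorem. It follows three integers along the
desubstitution of the word, and reduces the problem to two linear inequalities
between them. The same integers give the irrationality exponent of every
Sturmian number, and hence its optimal lower bound
$\frac53+\frac{4\sqrt{10}}{15}$.
\end{abstract}

\subjclass[2020]{68R15 (primary); 11A63, 11J82 (secondary)}
\keywords{Sturmian word, repetition, desubstitution, irrationality exponent}

\maketitle

\section{Introduction}

Let $\bx=x_1x_2\ldots$ be an infinite word on a finite alphabet, and write
$p(n,\bx)$ for the number of its distinct factors of length $n$.
Morse and Hedlund \cite{MH} showed that $p(n,\bx)\ge n+1$ for all $n$, unless
$\bx$ is eventually periodic. The word is \emph{Sturmian} if $p(n,\bx)=n+1$ for all
$n\ge1$, and \emph{quasi-Sturmian} if $p(n,\bx)-n$ is eventually constant.
The \emph{slope} of a Sturmian word on $\{0,1\}$ is the frequency of the letter $1$.

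\begin{definition}[\cite{BK}]
Let $r(n,\bx)$ be the least $m$ such that some word of length $n$ occurs at two
different positions in $x_1\ldots x_m$, overlaps being permitted.
The \emph{exponent of repetition} of $\bx$ is
$$
\rep(\bx)=\liminf_{n\to+\infty}\frac{r(n,\bx)}{n}.
$$
\end{definition}

For a Sturmian word $\bx$, the pigeonhole principle gives $\rep(\bx)\le2$.
Bugeaud and Kim \cite{BK} obtained the optimal bound
\begin{equation}\label{main}
\rep(\bx)\le\sqrt{10}-\frac32=1.66227\ldots
\end{equation}
Their proof locates the beginning of $\bx$ with respect to the standard words of its
slope, which leads to three configurations at each level. Two of these, and then
the partial quotients larger than $2$, are eliminated by separate optimizations
before the remaining patterns are examined. Optimality requires a further
argument, based on the Fine--Wilf theorem.

The purpose of this note is to give a shorter proof. We write $\bx$, from its very
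first letter, as a product of two blocks $U$ and $V$, and we let the blocks grow.
Three integers are recorded: the lengths $u$ and $v$ of the blocks, and the number
$w$ such that $UV$ and $VU$ first differ at their $(w-1)$-th letter. They change by
one of three linear rules. Only two repetitions are needed, governed by the ratios
$w/u$ and $(u+v)/w$. If both ratios stay below $1.525$, then the rules must be applied
in a fixed cycle of length four, and the constant in \eqref{main} is read off
an eigenvector. The same two repetitions give a sequence of rational
approximations dense enough to determine the irrationality exponent of the associated
real numbers. This also proves that \eqref{main} is optimal.

The results are stated in Sections \ref{s2} and \ref{s3}, and proved in
Sections \ref{s4} to \ref{s6}. No statement of \cite{BK} is used in the proofs.
Section \ref{s7} indicates what the method owes to earlier work.

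\section{Repetitions in Sturmian and quasi-Sturmian words}\label{s2}

The first two theorems contain Theorem 3.4 of \cite{BK} and its optimality.
Note that $\frac{101}{61}=1.6557\ldots$ is smaller than $\sqrt{10}-\frac32$.

\begin{theorem}\label{bound}
Let $\bx$ be a Sturmian word. Then $\rep(\bx)\le\sqrt{10}-\frac32$.
If $\rep(\bx)>\frac{101}{61}$, and in particular in the case of equality, then the slope of
$\bx$ has the form $[0;a_1,\ldots,a_K,\overline{2,1,1}]$.
\end{theorem}

\begin{theorem}\label{sharp}
The fixed point $\bc$ of the morphism
$$
\sigma:\quad 0\mapsto01001010,\quad 1\mapsto010
$$
is Sturmian and satisfies $\rep(\bc)=\sqrt{10}-\frac32$.
No Sturmian word has its exponent of repetition strictly between
$\frac{101}{61}$ and $\sqrt{10}-\frac32$.
\end{theorem}

The word $\bc$ was introduced by Cassaigne \cite{Ca97}. The existence of a gap below
the maximum was observed in \cite{BK}, with $1.6572\ldots$ in place of $\frac{101}{61}$.
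Ohnaka and Watanabe \cite{OW} showed that the gap extends exactly to
$\frac{48+\sqrt{10}}{31}=1.65039\ldots$; we do not reprove this refinement.

The bound carries over to quasi-Sturmian words \cite[Theorem 3.6]{BK}.

\begin{theorem}\label{quasi}
If $\by$ is quasi-Sturmian, then $\rep(\by)\le\sqrt{10}-\frac32$.
\end{theorem}

\section{Rational approximation to Sturmian numbers}\label{s3}

The \emph{irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is the
supremum of the $\mu$ for which infinitely many rationals $a/q$ satisfy
$|\xi-a/q|<q^{-\mu}$. For an integer $b\ge2$ and an infinite word $\bx$ on
$\{0,1,\ldots,b-1\}$, put
$$
\xi_{\bx,b}=\sum_{t\ge1}\frac{x_t}{b^t}.
$$
Throughout, $1/0=+\infty$ and $1/(+\infty)=0$.
We recover Theorems 4.5 and 4.3 of \cite{BK}.

\begin{theorem}\label{read}
If $\bx$ is a Sturmian word on two of the digits $0,1,\ldots,b-1$, then
$$
\mu(\xi_{\bx,b})=1+\frac1{\rep(\bx)-1}.
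$$
\end{theorem}

\begin{theorem}\label{irr}
If $\by$ is a Sturmian or quasi-Sturmian word on $\{0,1,\ldots,b-1\}$, then
$$
\mu(\xi_{\by,b})\ge\frac53+\frac{4\sqrt{10}}{15}=2.5099\ldots
$$
Equality holds for every Sturmian word $\by$ with $\rep(\by)=\sqrt{10}-\frac32$,
for instance for $\bc$.
\end{theorem}

\section{Auxiliary lemmas on desubstitution}\label{s4}

We denote by $|Z|$ the length of a finite word $Z$, and by $T$ the map which deletes
the first letter of an infinite word. We use the three morphisms
$$
A:\begin{cases}0\mapsto01\\1\mapsto0\end{cases}\qquad
B:\begin{cases}0\mapsto01\\1\mapsto1\end{cases}\qquad
C:\begin{cases}0\mapsto0\\1\mapsto01\end{cases}
$$
and the following textbook facts \cite[Sections 2.1.1 and 2.3.1]{Lo}.
\begin{itemize}
\item[(F1)] An infinite word on $\{0,1\}$ is Sturmian if and only if it is not
eventually periodic and is \emph{balanced}, that is, there is no word $Z$ such that
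$0Z0$ and $1Z1$ are both factors of it.
\item[(F2)] The slope $\theta$ of a Sturmian word exists and is irrational. In any factor
$Z$, the number of letters $1$ differs from $\theta|Z|$ by at most $1$.
\item[(F3)] The morphisms $A$ and $B$ map Sturmian words to Sturmian words.
\end{itemize}
The first lemma is classical, and we include its proof for convenience.

\begin{lemma}\label{desub}
A Sturmian word $\bx$ beginning with $0$ can be written in exactly one way as
$\tau(\by)$, where $\tau\in\{A,B,C\}$ and $\by$ is a Sturmian word beginning with $0$.
\end{lemma}

\begin{proof}
The word $\bx$ contains $01$, $10$ and exactly one of $00$, $11$. If it avoids $00$, then it
is a product of blocks $01$ and $1$, and $\tau=B$. If it avoids $11$, then it is a product
of blocks $01$ and $0$, and $\tau=A$ or $\tau=C$ according as the first block is $01$ or $0$.
This determines a word $\by$, which begins with $0$ and is not eventually periodic.

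Suppose that $\by$ contains $0Z0$ and $1Z1$. If $\tau\ne B$, then the image of each letter
begins with $0$, so $\bx$ contains $0\tau(Z)00$ and $1\tau(Z)01$. If $\tau=B$, then the image
of each letter ends with $1$, and $1Z1$ is not a prefix of $\by$, so $\bx$ contains
$01\tau(Z)0$ and $11\tau(Z)1$. Both conclusions contradict (F1). Thus $\by$ is Sturmian.
\end{proof}

From now on, $\bx$ is a Sturmian word. Renaming the letters does not change $r(n,\bx)$,
so we assume that $\bx$ is written on $\{0,1\}$ and begins with $0$. Lemma \ref{desub} gives
Sturmian words $\bx_0=\bx,\bx_1,\bx_2,\ldots$, all beginning with $0$, such that
$$
\bx_k=\tau_k(\bx_{k+1}),\qquad\tau_k\in\{A,B,C\}.
$$
We call $(\tau_k)_{k\ge0}$ the \emph{directive sequence} of $\bx$.
It is not eventually equal to $B$ or to $C$, since otherwise some $\bx_k$ would be
$0111\ldots$ or $000\ldots$, respectively. In particular, the set
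$$
\cK=\{k:\tau_k\ne C\}=\{k:\bx_k\text{ begins with }01\}
$$
is infinite. Let $U_k$ and $V_k$ be the images of $0$ and $1$ under
$\tau_0\circ\cdots\circ\tau_{k-1}$, with $U_0=0$ and $V_0=1$. Thus $\bx$ is obtained from
$\bx_k$ by writing $U_k$ for $0$ and $V_k$ for $1$. We omit the index $k$ when it is fixed.

\begin{lemma}\label{commute}
For each $k$, there are words $P=P_k$, $S=S_k$ and distinct letters $\alpha,\beta$ with
$$
UV=P\alpha\beta S,\qquad VU=P\beta\alpha S,\qquad|S|<|U|.
$$
The integers $u_k=|U_k|$, $v_k=|V_k|$ and $w_k=|P_k|+2$ evolve as follows:
\begin{equation}\label{rules}
(u,v,w)\longmapsto
\begin{cases}
(u+v,\ u,\ w+u)&\text{if }\tau_k=A,\\
(u+v,\ v,\ w)&\text{if }\tau_k=B,\\
(u,\ u+v,\ w+u)&\text{if }\tau_k=C.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$, take $P$ and $S$ empty. If $\tau_k=A$ or $C$, then the new pair of blocks is
$(UV,U)$ or $(U,UV)$. Its two products are $U\cdot UV$ and $U\cdot VU$, so $P$ becomes $UP$
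and $S$ is unchanged. If $\tau_k=B$, then the new pair is $(UV,V)$. Its two products are
$UV\cdot V$ and $VU\cdot V$, so $P$ is unchanged and $S$ becomes $SV$.
In each case $|U|-|S|$ does not decrease.
\end{proof}

By \eqref{rules}, the sequences $(u_k)$ and $(w_k)$ are nondecreasing. Both tend to
infinity, because $(\tau_k)$ is not eventually equal to $C$ or to $B$.
The next lemma provides the two repetitions on which everything rests.

\begin{lemma}\label{two}
Let $k\in\cK$.

(i) The longest common prefix of $\bx$ and $T^{u_k}\bx$ has length $w_k-2$.

(ii) The words $T^{w_k-v_k}\bx$ and $T^{w_k}\bx$ have a common prefix of length
$u_{k+1}-2$. It is their longest one if $\bx_k$ begins with $010$.
\end{lemma}

\begin{proof}
The word $UVU$ begins with both $P\alpha$ and $UP$, so $UP$ begins with $P\alpha$.
In the same way, $VUV$ shows that $VP$ begins with $P\beta$. By induction, $XP$ begins with
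$P$ for every finite product $X$ of blocks. Hence every infinite product of blocks begins
with $P$. It then begins with $P\alpha$ if its first block is $U$, and with $P\beta$ if its
first block is $V$.

Since $k\in\cK$, we have $\bx=UV\bz$, where $\bz$ is an infinite product of blocks.
Thus $\bx$ begins with $P\alpha$ and $T^u\bx=V\bz$ begins with $P\beta$, which is (i).

The word $S$, of length $u+v-w<u$, is a suffix of $UV$ and of $VU$, hence also of $U$.
Therefore
$$
T^{w-v}\bx=SV\bz,\qquad T^w\bx=S\bz.
$$
The first word begins with $SP\beta$. The second begins with $SP$, and with $SP\alpha$
if $\bx_k$ begins with $010$. As $|SP|=u+v-2=u_{k+1}-2$, this proves (ii).
\end{proof}

Set
$$
L=L(\bx)=\limsup_{k\to+\infty,\ k\in\cK}\ \max\Bigl\{\frac{w_k}{u_k},\ \frac{u_{k+1}}{w_k}\Bigr\}.
$$
The product of the two ratios exceeds $1$, so $1\le L\le+\infty$.
For large $k\in\cK$, Lemma \ref{two} gives
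$$
r(w_k-2,\bx)\le u_k+(w_k-2),\qquad r(u_{k+1}-2,\bx)\le w_k+(u_{k+1}-2).
$$
Consequently,
\begin{equation}\label{repL}
\rep(\bx)\le1+\frac1L.
\end{equation}

\section{Proofs of Theorems \ref{bound} and \ref{quasi}}\label{s5}

Put $\lambda=\frac{61}{40}=1.525$ and
$$
L_0=\frac1{\sqrt{10}-\frac52}=\frac23+\frac{4\sqrt{10}}{15}=1.5099\ldots<\lambda.
$$

\begin{lemma}\label{force}
If $L<\lambda$, then the directive sequence eventually has period $AAAB$.
\end{lemma}

\begin{proof}
All indices below are taken sufficiently large. For $k\in\cK$ we have
\begin{equation}\label{ineq}
w_k\le\lambda u_k,\qquad u_k+v_k=u_{k+1}\le\lambda w_k.
\end{equation}

$\bullet$ \emph{The letter $C$ does not occur.}
Otherwise there are consecutive elements $k,k'$ of $\cK$ with $k'>k+1$.
Then $u_{k'}=u_{k+1}$ and
$$
w_{k'}\ge w_k+u_{k+1}\ge\Bigl(\frac1\lambda+1\Bigr)u_{k'}>\lambda u_{k'},
$$
contrary to \eqref{ineq}. So \eqref{ineq} holds for every large $k$, and $A$ occurs
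infinitely often.

$\bullet$ \emph{The block $AAAA$ does not occur.}
It takes $(u,v,w)$ to $(5u+3v,\,3u+2v,\,w+7u+4v)$. The first inequality of \eqref{ineq} for
the latter triple reads $w\le0.625u+0.575v$. This gives $\lambda w<u+v$,
contrary to the second inequality for $(u,v,w)$.

$\bullet$ \emph{The blocks $BB$, $BAB$ and $BAAB$ do not occur.}
Suppose that one of them starts at the triple $(u,v,w)$, and put $\eta=v/u$. We apply
the second inequality of \eqref{ineq} to the final triple, and then use $w\le\lambda u$:
$$
\begin{array}{l|l|l|l}
\text{block}&\text{final triple}&\text{inequality}&\text{hence}\\ \hline
BB&(u+2v,\ v,\ w)&1+3\eta\le\lambda^2&\eta<0.45\\
BAB&(2u+3v,\ u+v,\ w+u+v)&3+4\eta\le\lambda(\lambda+1+\eta)&\eta<0.35\\
BAAB&(3u+5v,\ u+2v,\ w+2u+3v)&4+7\eta\le\lambda(\lambda+2+3\eta)&\eta<0.57
\end{array}
$$
Now $A$ changes $\eta$ into $1/(1+\eta)$, and $B$ changes it into $\eta/(1+\eta)$.
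So $\eta<1$ at every step, and $\eta>\frac12$ after an $A$.
The first row excludes $ABB$, hence $BB$. Every $B$ is then preceded by $A$, so
$\eta>\frac13$ at every step, and the second row excludes $BAB$.
Every $B$ is then preceded by $AA$. This block changes $\eta$ into
$(1+\eta)/(2+\eta)>\frac47>0.57$, so the third row excludes $BAAB$.

Thus $B$ occurs infinitely often, with exactly three letters $A$ between
consecutive occurrences.
\end{proof}

\begin{lemma}\label{value}
If the directive sequence eventually has period $AAAB$, then $L=L_0$ and the slope
of $\bx$ has the form $[0;a_1,\ldots,a_K,\overline{2,1,1}]$.
\end{lemma}

\begin{proof}
Write $s=\sqrt{10}$. The block $AAAB$ acts by the linear map
$$
(u,v,w)\mapsto(5u+3v,\ 2u+v,\ w+4u+2v),
$$
whose eigenvalues are $3+s$, $3-s$ and $1$. Only the first exceeds $1$ in modulus, and
$u_k$ tends to infinity. Hence the triples at which the periods start converge in direction
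to the corresponding eigenvector $(9,\,3s-6,\,2s+2)$. Applying $A$ three times, we get the
limiting directions and ratios at the four steps of the period:
$$
\begin{array}{l|l|l}
(u,v,w)&w/u&(u+v)/w\\ \hline
(9,\ 3s-6,\ 2s+2)&0.92\ldots&1.5\\
(3s+3,\ 9,\ 2s+11)&1.38\ldots&1.24\ldots\\
(3s+12,\ 3s+3,\ 5s+14)&1.38\ldots&1.13\ldots\\
(6s+15,\ 3s+12,\ 8s+26)&1.5099\ldots&1.08\ldots
\end{array}
$$
As $(s-\frac52)(8s+26)=6s+15$, the largest ratio is $L_0$.

Let $f_k$ be the frequency of $0$ in $\bx_k$ divided by that of $1$. According as $\tau_k$ is
$A$, $B$ or $C$, we have
$$
f_k=1+\frac1{f_{k+1}},\qquad\frac1{f_k}=1+\frac1{f_{k+1}},\qquad\text{or}\qquad f_k=1+f_{k+1}.
$$
In particular $f_k=2+1/f_{k+2}$ when $\tau_k\tau_{k+1}=AB$. So
$f_k=[1;1,2,1,1,2,\ldots]$ at the start of a period. The slope, which is $1/(1+f_0)$, or
$f_0/(1+f_0)$ if the letters were exchanged, is the image of $f_k$ under an integral M\"obius
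map of determinant $\pm1$. By Serret's theorem \cite[Theorem 175]{HW}, two irrational numbers
related in this way have continued fraction expansions with a common tail.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemmas \ref{force} and \ref{value}, either $L\ge\lambda$ or $L=L_0$. So $L\ge L_0$, and
\eqref{repL} gives $\rep(\bx)\le1+1/L_0=\sqrt{10}-\frac32$.
If $\rep(\bx)>\frac{101}{61}=1+1/\lambda$, then $L<\lambda$ by \eqref{repL}, and the same
lemmas give the form of the slope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
This reduction is the one made in \cite{BK}, following \cite{Ad}.
By a theorem of Cassaigne \cite{Ca98}, we can write $\by=W\phi(\bx)$, where $W$ is a finite
word, $\bx$ is Sturmian, and $\phi$ is a morphism with $\phi(01)\ne\phi(10)$.
In particular $\phi$ erases no letter. By (F2), there is $\delta>0$ such that
$|\phi(Z)|=\delta|Z|+O(1)$ for all factors $Z$ of $\bx$. A word of length $n$ occurring twice in
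the prefix of $\bx$ of length $r(n,\bx)$ thus yields a word of length $\delta n+O(1)$ occurring
twice in a prefix of $\by$ of length $\delta r(n,\bx)+O(1)$. Hence $\rep(\by)\le\rep(\bx)$.
\end{proof}

\section{Proofs of Theorems \ref{sharp}, \ref{read} and \ref{irr}}\label{s6}

Let $\by$ be a word on $\{0,1,\ldots,b-1\}$ which is not eventually periodic.
Suppose that $0\le i<m$, and that the longest common prefix of $T^i\by$ and $T^m\by$ has length
$n$. Let $\bz$ consist of $y_1\ldots y_i$ followed by infinitely many copies of
$y_{i+1}\ldots y_m$. The relation $y_t=y_{t-(m-i)}$ holds for $m<t\le m+n$ and fails for
$t=m+n+1$, so $\by$ and $\bz$ first differ at the letter of index $m+n+1$.
The number $\zeta=\xi_{\bz,b}$ is rational, with denominator dividing $b^m-b^i$, and
\begin{equation}\label{close}
|\xi_{\by,b}-\zeta|\le b^{-m-n}.
\end{equation}
Applied to the repetitions which define $r(\cdot,\by)$, this gives, for every $n\ge1$, a rational
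with denominator less than $b^{r(n,\by)-n}$ within $b^{-r(n,\by)}$ of the irrational number
$\xi_{\by,b}$. We obtain the familiar inequality
\begin{equation}\label{easy}
\mu(\xi_{\by,b})\ge1+\frac1{\rep(\by)-1}.
\end{equation}

\begin{proposition}\label{exact}
If $\bx$ is a Sturmian word on two of the digits $0,1,\ldots,b-1$, then
$$
\mu(\xi_{\bx,b})=1+L(\bx)\qquad\text{and}\qquad\rep(\bx)=1+\frac1{L(\bx)}.
$$
\end{proposition}

\begin{proof}
Put $\xi=\xi_{\bx,b}$. By \eqref{repL} and \eqref{easy},
$$
1+L\le1+\frac1{\rep(\bx)-1}\le\mu(\xi).
$$
So it is enough to assume that $L$ is finite and to prove that $\mu(\xi)\le1+L$.

Write $m\to m'$ if, for some $i$ with $0\le i<m$, the longest common prefix of $T^i\bx$ and
$T^m\bx$ has length $m'-2$. Let $k\in\cK$. If $\bx_k$ begins with $011$, then $\tau_k=B$,
$w_{k+1}=w_k$, and $\bx_{k+1}$ begins with $01$. The letter $B$ cannot repeat forever, so there
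is $\ell\ge k$ such that $w_\ell=w_k$ and $\bx_\ell$ begins with $010$.
If $k'$ is the element of $\cK$ which follows $\ell$, then Lemma \ref{two} gives
$$
u_k\to w_k=w_\ell\to u_{\ell+1}=u_{k'}.
$$
Starting again from $k'$, and so on, we obtain a chain $m_0\to m_1\to m_2\to\cdots$ in which
$m_j$ tends to infinity and $\limsup m_{j+1}/m_j\le L$.

Let $\zeta_j$ be the rational attached as above to the link $m_j\to m_{j+1}$.
Its denominator is less than $b^{m_j}$, and there is $\kappa>0$, independent of $j$, with
\begin{equation}\label{twosided}
\kappa\,b^{-m_j-m_{j+1}}\le|\xi-\zeta_j|\le b^{2-m_j-m_{j+1}}.
\end{equation}
The upper bound is \eqref{close}. For the lower bound, (F2) gives an integer $R$ such that both
letters occur in every factor of $\bx$ of length $R$. So all the fractional parts
$\{b^N\xi\}$, $N\ge0$, lie in $[\kappa,1-\kappa]$, where $\kappa=b^{-R}$.
Take $N=m_j+m_{j+1}-1$. The digit sequences defining $\xi$ and $\zeta_j$ differ at the $N$-th
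place, so these numbers lie in two different intervals of the form
$[hb^{-N},(h+1)b^{-N}]$, $h\in\mathbb Z$. Hence $|\xi-\zeta_j|\ge\kappa b^{-N}$.

Now let $a/q$ be a rational with $q$ large, and let $j$ be the least index such that
$2q\le b^{m_{j+1}-2}$. Then $j$ tends to infinity with $q$, and $b^{m_j}<2b^2q$.
If $a/q\ne\zeta_j$, then \eqref{twosided} gives
$$
\Bigl|\xi-\frac aq\Bigr|\ge\frac1{qb^{m_j}}-b^{2-m_j-m_{j+1}}
\ge\frac1{2qb^{m_j}}\ge\frac1{4b^2q^2}.
$$
If $a/q=\zeta_j$, it gives
$$
\Bigl|\xi-\frac aq\Bigr|\ge\kappa\,(2b^2q)^{-1-m_{j+1}/m_j}.
$$
Since $L\ge1$, we conclude that $\mu(\xi)\le1+L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $\sigma=A\circ A\circ A\circ B$. By (F3), every $\sigma^j(0)$ is a prefix of a Sturmian
word, so $\bc$ is balanced. The ratio of the number of letters $0$ to the number of letters $1$
in $\sigma^j(0)$ evolves by $f\mapsto(5f+2)/(3f+1)$, and tends to the irrational number
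$(2+\sqrt{10})/3$. So $\bc$ is not eventually periodic, and it is Sturmian by (F1).
Since $\bc=\sigma(\bc)$, its directive sequence has period $AAAB$.
Lemma \ref{value} and Proposition \ref{exact} give $\rep(\bc)=1+1/L_0=\sqrt{10}-\frac32$.

If $\bx$ is Sturmian and $\rep(\bx)>\frac{101}{61}$, then $L<\lambda$. Thus $L=L_0$ by
Lemmas \ref{force} and \ref{value}, and $\rep(\bx)=\sqrt{10}-\frac32$ by Proposition \ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{read} and \ref{irr}]
Theorem \ref{read} is contained in Proposition \ref{exact}. The inequality in
Theorem \ref{irr} follows from \eqref{easy} and Theorem \ref{quasi}. The case of equality
follows from Theorems \ref{read} and \ref{sharp}.
\end{proof}

We have shown that a Sturmian word attains equality in \eqref{main} if and only if its
directive sequence eventually has period $AAAB$. For example, the extremal word $\mathbf s'$
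of \cite{BK} is $B(\bc)$ with its letters exchanged.

\section{Links with earlier work}\label{s7}

The plan of finding repetitions near the beginning of the word, and then forbidding
patterns until a single period remains, is that of Bugeaud and Kim \cite{BK}.
The two repetitions of Lemma \ref{two} are the counterparts of those in their Lemma 7.6,
which concerns one of their three configurations. Here they are available for every
Sturmian word. This is why the classification of prefixes and the separate
optimizations \cite[Lemmas 7.2, 7.4 and 7.5]{BK} are no longer needed.
Before \cite{BK}, Cassaigne \cite{Ca97} had used Rauzy graphs to study a closely related extremal
problem, on the shortest prefix containing all the factors of a given length.

Desubstitution by elementary Sturmian morphisms is a standard tool; see \cite{JP,Lo}.
Berth\'e, Holton and Zamboni \cite{BHZ} applied it to initial powers, which correspond to
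part (i) of Lemma \ref{two}. Lemma \ref{commute} is a version, for conjugate blocks, of the
classical near-commutation of standard words \cite[Proposition 2.2.2]{Lo}.

Exact formulas in terms of the Ostrowski digits of the intercept are known. Wojcik \cite{Wo}
computed the repetition function by means of Rauzy graphs. Bugeaud and Laurent \cite{BL}
built every Sturmian word from conjugates of standard words, which are closely related to the
blocks $U_k$ and $V_k$. They expressed the irrationality exponent through four families of
approximants \cite[Theorem 2.4]{BL}. Proposition \ref{exact} is an analogue of their formula,
with two ratios and with no numeration system.

Finally, the last step in the proof of Proposition \ref{exact} is the usual way of deriving an
irrationality measure from a dense sequence of approximations; see \cite{AC,AR} for its use
with digital expansions.

\end{document}
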